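\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1} }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\QED}{\par\noindent{\bf QED}\par\medskip}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\begin{document}
\centerline{\bf A short proof of separation of variables for quantum}
\centerline{\bf integrable models related to $U_q(\widehat{sl}_N)$}
\vskip 1cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} We give a short proof of Smirnov's construction of
separated variables for $U_q(\widehat{sl}_N)$. All the commutation
relations are deduced from one exchange relation for quantum minors,
which has no unwanted terms.
\vskip 1cm

\section{Introduction.}
Sklyanin's method produces separated variables from two functions
$B(x)$ and $D(x)$ of the entries of an $N\times N$ L-operator. The
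coordinates $z_j$ are the zeros of $B$, and the conjugate variables are
$w_j=D(z_j)$. In the classical case this is known for every $N$
\cite{scott,gekh}. In the quantum case one has to show that the $B(x)$
commute, and that
$$(x-y)B(x)D(y)-(qx-q^{-1}y)D(y)B(x)\qquad\text{and}\qquad [D(x),D(y)]$$
vanish when the arguments of $D$ are zeros of $B$. Sklyanin proved the
rational versions of these statements for $N=2,3$ \cite{skl,skl2}.
Smirnov \cite{smi} treated $U_q(\widehat{sl}_N)$ for all $N$.

The proof in \cite{smi} commutes powers of blocks of the L-operator
through each other. This produces many unwanted terms with recursively
defined coefficients. They are removed by a vanishing lemma and a double
induction, and the remaining scalar factors are compared by a separate
calculation. We know of no other proof in this generality. For rational
chains, Gromov, Levkovich-Maslyuk and Sizov \cite{gls} proposed a formula
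for $B$ in terms of quantum minors. Ryan and Volin \cite{rv1,rv2}
diagonalized it on generic finite-dimensional chains with the help of
Gelfand--Tsetlin bases. For fundamental trigonometric chains, Maillet and
Niccoli \cite{mn} separate variables without using $B$.

Our proof rests on the following observation. Smirnov's $B$ is a product
$\Phi_1\cdots\Phi_{N-1}$, where $\Phi_k$ is the matrix of $k\times k$
quantum minors that contain the first row and avoid the first column.
One block of the fused RTT relation says that, up to a scalar,
$$\Phi(y)\Phi(x)R=R\,\Phi(x)\Phi(y).$$
In other words, $\Phi(x)R$ and $R^{-1}\Phi(y)$ commute. On the lowest and
highest exterior powers $R$ is a scalar, so the $(N-1)$-th powers of these
two operators give $[B(x),B(y)]=0$. The relations involving $D$ come from
the same commutativity.

The product formula for $B$ has the shape proposed in \cite{gls}. The
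commuting operators are modelled on Yang's scattering operators
\cite{yang}, with $\Phi$ in place of a twist matrix. The definition of $D$
and the use of the matrix $K$ below are due to Smirnov. No result of
\cite{smi} is used.

\section{Separation of variables.}
Put $m=N-1$ and assume $q^{2p}\ne1$ for $0<p<N$. Let $V$ have the basis
$e_0,\dots,e_m$, and let $v$ be the span of $e_1,\dots,e_m$. Put
$f(t)=(qt-q^{-1})/(t-1)$ and
\begin{align*}
R(t)={}&f(t)\sum_iE^{ii}\otimes E^{ii}+\sum_{i\ne j}E^{ii}\otimes E^{jj}\\
&+\frac{q-q^{-1}}{t-1}\sum_{i<j}
\bigl(tE^{ji}\otimes E^{ij}+E^{ij}\otimes E^{ji}\bigr).
\end{align*}
For $t=x/y$ this is the standard R-matrix, used in \cite{smi}, divided by
$x-y$. It is invertible for $t\ne1,q^{\pm2}$ and satisfies the
Yang--Baxter equation \cite{jim}
$$R_{12}(s)R_{13}(st)R_{23}(t)=R_{23}(t)R_{13}(st)R_{12}(s).$$
Note that $R$ either keeps or swaps two indices.

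We need only the last $m$ columns of the L-operator. They form a map
$M(x):v\to V$, whose entries are polynomials in $x$ with coefficients in
an algebra $\mathcal A$. Its row number $0$ is a covector $b(x)$, and the
other rows form an $m\times m$ matrix $d(x)$. The RTT relation gives
\begin{equation}\label{rtt}
R_{12}(x/y)M_1(x)M_2(y)=M_2(y)M_1(x)R_{12}(x/y).
\end{equation}
The parameters $x,y$ are central, and $x$, $y$ and $x-q^{2p}y$
($p\in\mathbb Z$) are invertible. For $N=2$ one has $B=b$, $D=d$, and
Theorems 1--3 below are entries of (\ref{rtt}). So we assume $m\ge2$.

We first recall fusion \cite{krs}. Every auxiliary space carries a
spectral parameter, and $R_{ac}$ is taken at the ratio of the parameters
of $a$ and $c$. For lists of spaces $A=(a_1,\dots,a_k)$ and
$C=(c_1,\dots,c_l)$ put
$$M_A=M_{a_1}\cdots M_{a_k},\qquad R_{AC}=R_{a_1C}\cdots R_{a_kC},\qquad
R_{aC}=R_{ac_l}\cdots R_{ac_1}.$$
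Empty products equal $1$. By iteration, (\ref{rtt}) and the Yang--Baxter
equation hold for lists. If $A=(a,A')$ and $C=(c,C')$, then
$$R_{AC}=R_{aC}R_{A'C}=R_{AC'}R_{Ac}.$$
A {\it string at $x$} is a list with parameters $x_1,x_2,\dots$, where
$x_i=xq^{2-2i}$.

The image of $R_{21}(q^{-2})$ is spanned by
$e_i\otimes e_j-q\,e_j\otimes e_i$, $i<j$. Let
$\La^kV\subset V^{\otimes k}$ consist of the tensors that lie in this
image in every pair of adjacent slots. It has the basis
$$e_J=\sum_{\sigma\in S_k}(-q)^{\ell(\sigma)}
e_{j_{\sigma(1)}}\otimes\cdots\otimes e_{j_{\sigma(k)}},
\qquad J=\{j_1<\dots<j_k\}.$$
Write $\La^k=\La^kV\cap v^{\otimes k}$, so that $\La^1=v$ and
$\La^0\simeq\La^m\simeq\mathbb C$. If $A$ is a string of length $k$, then
$M_A$ maps $\La^k$ to $\La^kV$, and $R_{Ac}$, $R_{cA}$ preserve
$\La^kV\otimes V$. To see this, move $R_{a_{i+1}a_i}$ from right to left
through the two adjacent factors, using (\ref{rtt}) or the Yang--Baxter
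equation.

\stat{Lemma 1.} Let $A$ be a string of length $k$ at $x$, and let $c$ have
parameter $u$. If $i\notin J$, the diagonal entries of $R_{Ac}$ and
$R_{cA}$ at $e_J\otimes e_i$ equal $1$. If $i\in J$, then $e_J\otimes e_i$
is an eigenvector of $R_{Ac}$ and $R_{cA}$, with eigenvalues $f(x_1/u)$ and
$f(u/x_k)$ respectively.
\pf The diagonal entry can be read off from any monomial of
$e_J\otimes e_i$. If $i\in J$, choose one with $i$ in the slot of $A$ on
which the leftmost factor acts. Multiply the dual monomial by the factors,
from left to right. For $i\in J$ the first factor gives the stated value
of $f$. In all other cases the index $i$ in the space $c$ meets a
different index, and once swapped away it cannot return. So only the terms
that keep the indices contribute, each with weight $1$. Finally, if
$i\in J$, no other basis vector has the same multiset of indices.
\QED

For a string $(a,A')$ of length $k\le m$, consider $\pi=R_{A'a}$ on
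$V\otimes\La^{k-1}V$. It preserves this space, and for $k\ge2$ its leftmost
factor is $R_{21}(q^{-2})$. So its image lies in $\La^kV$, and Lemma 1
gives
$$\pi(e_i\otimes e_J)=(-q)^{-\#\{j\in J\,:\,j<i\}}\,e_{J\cup\{i\}}$$
for $i\notin J$, and $0$ for $i\in J$. In particular, $\pi$ acts on
$\La^kV$ as multiplication by $k$.

Let $\iota:\La^kV\to\La^{k-1}$ be contraction of the first slot with
$e_0^*$. Contraction of the second slot equals $-q\iota$, and the formula
for $\pi$ shows that
\begin{equation}\label{ipi}
-q\,\iota\pi=\pi(1\otimes\iota)\qquad
\text{on }v\otimes\La^{k-1}V,\quad k\ge2 .
\end{equation}

\stat{Definition 1.} For a string $A$ of length $k$ at $x$, define maps
$\La^k\to\La^{k-1}$ by
$$\Phi_k(x)=\iota M_A\quad(k\ge1),\qquad
\Theta_k(x)=\pi\bigl(1\otimes\Phi_{k-1}(x_2)\bigr)\quad(k\ge2).$$
Thus $\Phi_1=b$. Put $\Psi_k=\Theta_2\cdots\Theta_k$ and $\Psi_1=1$. In
such products all arguments are equal.

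\stat{Definition 2.} Fix a numerical covector $\xi\in v^*$ and put
\begin{align*}
&B=\Phi_1\Phi_2\cdots\Phi_m,\qquad \psi=\Psi_m,\qquad \chi=d\psi,\\
&Y=\xi\psi,\qquad X=\xi\chi,\qquad D=Y^{-1}X .
\end{align*}
Here $\psi$ and $\chi$ are columns of height $m$.

\stat{Lemma 2.} We have $\chi=-q\,\Phi_2\Theta_3\cdots\Theta_m$ and
$$b\,d^{\,j}\Psi_k=0\quad(0\le j\le k-2),\qquad
b\,d^{\,k-1}\Psi_k=(-q)^{k-1}\Phi_1\cdots\Phi_k .$$
\pf Let $a$ be the first space of the string. Contracting the second slot
of $M_A$ with $e_0^*$ gives
\begin{equation}\label{lap}
M_a\bigl(1\otimes\Phi_{k-1}(x_2)\bigr)=-q\,\Phi_k(x)\qquad\text{on }\La^k.
\end{equation}
For $k=2$ this says that $b\Theta_2=0$ and $d\Theta_2=-q\Phi_2$. For
$k\ge3$, take a string $(a,A')$ of length $k-1$. By (\ref{rtt}),
$\Phi_{k-1}\pi=\iota\pi M_{A'}M_a$. Multiplying on the right by
$1\otimes\Phi_{k-1}(x_2)$ and using (\ref{lap}) and (\ref{ipi}), we get
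$$\Phi_{k-1}\Theta_k=-q\,\iota\pi M_{A'}\Phi_k=\Theta_{k-1}\Phi_k .$$
Hence $d\Psi_k=-q\,\Phi_2\Theta_3\cdots\Theta_k=-q\,\Psi_{k-1}\Phi_k$.
Iterate this and multiply by $b$, noting that $b\Psi_p=0$ for $p\ge2$.
\QED

Let us check that we are dealing with the operators of \cite{smi}. There,
covectors on $w^k(x)=\La^k$ are defined by $b_{w^1(x)}=b(x)$ and
$$b_{w^k(x)}=x^{-k(k-1)/2}\,b_a(x)\,d_a(x)^{k-1}\,
\widetilde b_{w^{k-1}(x_2)} .$$
Again $a$ is the first space of the string, and the tilde means that each
$M_{a_i}$ is replaced by $(x_i-x)M_{a_i}R_{a_ia}$. The operators $B,Y,X$ of
\cite{smi} are $b_{w^m(x)}$, $\xi_a\widetilde b_{w^{m-1}(x_2)}$ and
$\xi_ad_a(x)\widetilde b_{w^{m-1}(x_2)}$.

\stat{Corollary.} The covector $b_{w^k(x)}$ is a non-zero constant times
$\Phi_1\cdots\Phi_k$. So the operator $B$ of \cite{smi} is a constant
multiple of ours, and the two operators $D$ coincide.
\pf Use induction on $k$, for all solutions of (\ref{rtt}) at once. By the
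Yang--Baxter equation, the replacement preserves (\ref{rtt}). It turns
$\Phi_j(x_2)$ into a non-zero constant times
$x^j(1\otimes\Phi_j(x_2))\pi$. Hence $\widetilde b_{w^{k-1}(x_2)}$ is a
non-zero constant times $x^{k(k-1)/2}\Psi_k\pi$. Now use $\pi=k$ on $\La^k$
and Lemma 2. The two operators $Y$ and the two operators $X$ differ by the
same scalar.
\QED

We come to the exchange relation. Write $\Phi_A$ for $\Phi_k(x)$ acting in
the string $A$. We regard $\Phi_A$ as shortening the string by one without
changing its initial parameter. In a product, every symbol such as
$R_{AC}$ or $\pi$ refers to the strings as they are at its place in the
product.

\stat{Lemma 3.} Let $A$ and $C$ be strings at $x$ and $y$, of lengths
$k,l\ge1$. Then on $\La^k\otimes\La^l$
\begin{equation}\label{ex}
\Phi_C\Phi_A\,R_{AC}=f(x/y_l)\,R_{AC}\,\Phi_A\Phi_C .
\end{equation}
\pf Write $A=(a,A')$ and $C=(c,C')$, so that
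$R_{AC}=R_{aC}R_{A'C'}R_{A'c}$. Consider $(\iota\otimes\iota)R_{AC}$ on
$\La^kV\otimes\La^lV$. The two contractions select an index $0$ in $a$ and
an index $0$ in $C$. By Lemma 1, $R_{aC}$ can therefore be replaced by
$f(x/y_l)$. The contractions, which act in $a$ and $c$, commute with
$R_{A'C'}$. The one in $a$ also commutes with $R_{A'c}$, and it leaves no
index $0$ in $A'$. So only the diagonal entries of $R_{A'c}$ at
$e_J\otimes e_0$ with $0\notin J$ contribute, and they equal $1$. Thus
$$(\iota\otimes\iota)R_{AC}=f(x/y_l)\,R_{A'C'}\,(\iota\otimes\iota).$$
Since $R_{A'C'}$ depends only on ratios of parameters, it is the matrix
$R_{AC}$ of the shortened strings. Now apply $\iota\otimes\iota$ to
$M_CM_AR_{AC}=R_{AC}M_AM_C$.
\QED

To treat $\Phi$ and $\Theta$ together, take $\ep,\eta\in\{0,1\}$. Split
$A=(a,A')$ and $C=(c,C')$, where the lists $a$ and $c$ now have lengths
$\ep$ and $\eta$. Put $\pi_A=R_{A'a}$ and $\pi_C=R_{C'c}$. Then
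$\pi_A\Phi_{A'}$ is $\Phi_k(x)$ for $\ep=0$ and $\Theta_k(x)$ for $\ep=1$.
Let $f_j=f(q^{2j-2}x/y)$, so that $f(x_i/y_j)=f_{j-i+1}$.

\stat{Definition 3.} On $\La^k\otimes\La^l$ put
\begin{align*}
F_\ep&=(f_{1-\ep}\cdots f_{l-\ep})^{-1}\,\pi_A\Phi_{A'}R_{A'C}
&&(k>\ep),\\
G_\eta&=\pi_C\,R_{AC'}^{-1}\,\Phi_{C'}&&(l>\eta).
\end{align*}
The operator $F_\ep$ lowers $k$ by one, and $G_\eta$ lowers $l$ by one.

\stat{Lemma 4.} $F_\ep G_\eta=G_\eta F_\ep$ on $\La^k\otimes\La^l$ for
$k>\ep$, $l>\eta$.
\pf Let $F=\pi_A\Phi_{A'}R_{A'C}$. The Yang--Baxter equation gives
$$R_{AC'}\pi_A=\pi_AR_{A'C'}R_{aC'},\qquad
R_{A'C}\pi_C=\pi_CR_{A'c}R_{A'C'} .$$
A numerical matrix commutes with anything acting in other spaces, so
\begin{align*}
G_\eta F&=\pi_A\pi_C\,R_{aC'}^{-1}\,
\bigl(R_{A'C'}^{-1}\Phi_{C'}\Phi_{A'}R_{A'C'}\bigr)\,R_{A'c},\\
FG_\eta&=\pi_A\pi_C\,\Phi_{A'}R_{A'c}R_{aC'}^{-1}\Phi_{C'}
=\pi_A\pi_C\,R_{aC'}^{-1}\,\bigl(\Phi_{A'}\Phi_{C'}\bigr)\,R_{A'c}.
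\end{align*}
By (\ref{ex}) for $A'$ and $C'$, we get $G_\eta F=f_{l-\ep}FG_\eta$. The
normalization of $F_\ep$ absorbs this factor.
\QED

If one of the strings has length $0$, all R-matrices between the two
strings equal $1$. If one has length $m$, they are scalars, given by
Lemma 1. So on the sides of the square $0\le k,l\le m$ we have
\begin{equation}\label{sides}
\begin{aligned}
l=0:\quad&F_0=\Phi_k(x),&&F_1=\Theta_k(x),\\
k=0:\quad&G_0=\Phi_l(y),&&G_1=\Theta_l(y),\\
l=m:\quad&F_0=\frac{\Phi_k(x)}{f_1\cdots f_{m-k}},
&&F_1=\frac{\Theta_k(x)}{f_0\cdots f_{m-k}},\\
k=m:\quad&G_0=\frac{\Phi_l(y)}{f_1\cdots f_{l-1}},
&&G_1=\frac{\Theta_l(y)}{f_2\cdots f_{l-1}} .
\end{aligned}
\end{equation}
Each of the next three theorems follows by applying Lemma 4 to a rectangle
with one corner at $k=l=m$.

\stat{Theorem 1.} $[B(x),B(y)]=0$.
\pf On $\La^m\otimes\La^m$ we have $G_0^mF_0^m=F_0^mG_0^m$. By
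(\ref{sides}) this reads $\gamma B(y)B(x)=\gamma B(x)B(y)$, where
$\gamma=\prod_{p=0}^{m-1}(f_1\cdots f_p)^{-1}$.
\QED

Let $K$ be the $m\times m$ matrix with rows
$\xi,\,b,\,bd,\dots,bd^{\,m-2}$. As in \cite{smi}, we take $Y$ to be
invertible and these rows to form a basis, that is, $K$ to be invertible.
By Lemma 2, the only non-zero entry of $K(\chi-\psi D)$ is the last one,
and it equals $(-q)^{m-1}B$. Therefore
\begin{equation}\label{eig}
\chi=\psi D+\kappa B,
\end{equation}
where $\kappa$ is $(-q)^{m-1}$ times the last column of $K^{-1}$.

\stat{Theorem 2.} We have
$$B(x)D(y)=\frac{qx-q^{-1}y}{x-y}\,D(y)B(x)+Z(x,y)B(y),$$
where $Z$ involves no operator inverses other than $Y(y)^{-1}$ and
$K(y)^{-1}$.
\pf Put $G_\psi=G_1^{m-1}$ and $G_\chi=-q\,G_0G_1^{m-2}$, acting from
$l=m$ to $l=1$. By (\ref{sides}) and Lemma 2, for $k=0$ these operators
equal $\psi(y)$ and $\chi(y)$. For $k=m$ they equal $\gamma'\psi(y)$ and
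$\gamma'f_1^{-1}\chi(y)$, where
$\gamma'=\prod_{l=2}^m(f_2\cdots f_{l-1})^{-1}$. Both commute with $F_0^m$.
Let $P$ be the $m\times m$ matrix $\gamma'\gamma^{-1}F_0^m$ at $l=1$. Then
$$P\psi(y)=\psi(y)B(x),\qquad P\chi(y)=f_1\,\chi(y)B(x).$$
Multiplying (\ref{eig}) by $P$, we obtain
$$f_1\,\chi(y)B(x)=\psi(y)B(x)D(y)+P\kappa(y)B(y).$$
Apply $Y(y)^{-1}\xi$. Since $f_1=f(x/y)$, this gives the theorem with
$Z=-Y(y)^{-1}\xi P\kappa(y)$.
\QED

Similarly, put $F_\psi=F_1^{m-1}$ and $F_\chi=-q\,F_0F_1^{m-2}$, acting
from $k=m$ to $k=1$. Let $\phi$ be $\psi$ or $\chi$. By (\ref{sides}), at
$l=m$ the operator $F_\phi$ is $\phi(x)$ times an invertible scalar. Let
$\hat\phi$ be $F_\phi$ at $l=1$, divided by that scalar. In the same way,
let $\check\phi$ be $G_\phi$ at $k=1$, divided by the scalar that occurs at
$k=m$. Both $\hat\phi$ and $\check\phi$ map $v$ to $v\otimes v$.

The $m\times m$ matrix $\hat Y(x,y)=(\xi\otimes1)\hat\psi$ is, up to a
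scalar, the operator $Y(x)$ built from $M(u)R(u/y)$ in place of $M(u)$. In
\cite{smi} it is the denominator of $D_{H\otimes v(y)}(x)$, and we too take
it to be invertible.

\stat{Theorem 3.} We have
$$D(x)D(y)=D(y)D(x)+S(x,y)B(x)+T(x,y)B(y),$$
where $S$ and $T$ involve no operator inverses other than those of
$\hat Y(x,y)$ and of $Y$ and $K$ at $x$ and $y$.
\pf For $\phi,\phi'\in\{\psi,\chi\}$, the relation
$F_\phi G_{\phi'}=G_{\phi'}F_\phi$ on $\La^m\otimes\La^m$ reads
$$\hat\phi\,\phi'(y)=\check\phi'\,\phi(x).$$
Put $\Omega=\hat\psi\,\psi(y)=\check\psi\,\psi(x)$. Using (\ref{eig}), then
the relation above, then (\ref{eig}) again, we get
\begin{align*}
\hat\chi\,\chi(y)&=\Omega D(x)D(y)+\check\psi\,\kappa(x)B(x)D(y)
+\hat\chi\,\kappa(y)B(y),\\
\check\chi\,\chi(x)&=\Omega D(y)D(x)+\hat\psi\,\kappa(y)B(y)D(x)
+\check\chi\,\kappa(x)B(x).
\end{align*}
The left-hand sides are equal. Subtract, and rewrite $B(x)D(y)$ and
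$B(y)D(x)$ by Theorem 2. Finally, multiply by
$Y(y)^{-1}\xi\,\hat Y^{-1}(\xi\otimes1)$, which is a left inverse of
$\Omega$.
\QED

It remains to pass to the separated variables. If $b$ and $d$ have degrees
$n-1$ and $n$, as in \cite{smi}, then $\Phi_k$ has degree at most $kn-1$.
So $B$ has degree at most $g=\frac12(N-1)(Nn-2)$. Following
\cite{skl2,smi}, suppose that $\mathcal A$ contains commuting invertible
elements $\beta,z_1,\dots,z_g$ with
$$B(x)=\beta\prod_{j=1}^g(x-z_j).$$

Substitution of $z_j$ from the right has a simple algebraic meaning. Let
$\mathcal A$ act on itself by left multiplication, and let $\zeta_j$ be
right multiplication by $z_j$. For a polynomial $p(x)=\sum p_kx^k$ we have
$p(\zeta_j)1=\sum p_kz_j^k$. In particular, $B(\zeta_j)1=0$. The $\zeta_j$
commute with each other and with the left action, so they can serve as
spectral parameters. The construction in \cite{smi} presupposes that a
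contour isolates each zero and that the denominators do not cancel $B$. We
state these conditions as follows, for $i\ne j$ and $p\in\mathbb Z$:
\begin{itemize}
\item[(a)] $\zeta_i-q^{2p}\zeta_j$ is invertible, and the map
$u\mapsto z_iu-q^{2p}uz_j$ is injective;
\item[(b)] $Y(\zeta_j)$, $K(\zeta_j)$ and $\hat Y(\zeta_i,\zeta_j)$ are
invertible.
\end{itemize}
Define $w_j=D(\zeta_j)1$. This is the algebraic form of the Cauchy integral
$\frac1{2\pi i}\oint D(y)(y-z_j)^{-1}dy$.

\stat{Theorem 4.} The $w_j$ do not depend on the choice of $\xi$ satisfying
(b), and
$$w_jz_i=q^{2\delta_{ij}}z_iw_j,\qquad w_j\beta=q^{-1}\beta w_j,\qquad
[w_i,w_j]=0 .$$
\pf By (\ref{eig}), $\chi(\zeta_j)1=\psi(\zeta_j)w_j$. Applying another
covector $\xi'$ shows that it defines the same $w_j$.

If $u$ commutes with $z_j$, then right multiplication by $u$ commutes with
$X(\zeta_j)$ and $Y(\zeta_j)$. Hence
\begin{equation}\label{right}
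D(\zeta_j)u=w_ju .
\end{equation}
Take $y=\zeta_j$ in Theorem 2, expand in $x^{-1}$, and apply the result to
$1$. By (\ref{right}),
$$B(x)w_j=w_jB(x)f(x/z_j)=q\,w_j\beta\prod_k(x-q^{-2\delta_{kj}}z_k).$$
The leading coefficient gives $\beta w_j=q\,w_j\beta$. Cancel $\beta$ and
substitute $x=q^{-2\delta_{ij}}z_i$ from the right. This gives
$\prod_k(q^{-2\delta_{ij}}\zeta_i-z_k)\,w_j=0$. The factors with $k\ne i$
are injective by (a), so $z_iw_j=q^{-2\delta_{ij}}w_jz_i$.

For $i\ne j$, Theorem 3 at $(\zeta_i,\zeta_j)$, applied to $1$, gives
$D(\zeta_i)w_j=D(\zeta_j)w_i$. By (\ref{right}) this is $w_iw_j=w_jw_i$.
\QED

\section{Conclusion.}
Theorems 1--3 are the three theorems of \cite{smi}, for the same operators
and for every $N$. Their proofs use only (\ref{rtt}) and the Yang--Baxter
equation, so they do not depend on the quantum space or on the triangular
form of the L-operator.

As in \cite{skl2,smi}, the existence of the zeros $z_j$ and the
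non-degeneracy conditions have to be checked in each particular model. We
have not considered the two questions left aside in \cite{smi}: expressing
the observables through the separated variables, and deriving the Baxter
equation.

\end{document}
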